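# The Two-Way Wiretap Channel: Interactive Key Generation and Capacity Results

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two users, Alice and Bob, exchange messages over a two-way channel observed by an eavesdropper, Eve. We enlarge the achievable region of El Gamal, Koyluoglu, Youssef and El Gamal by letting both users discuss their channel outputs, in several rounds and over the channel itself. We also derive an outer bound that trades one user's rate against the other's secrecy. For the modulo-2 channel with crossover probabilities at most a small $\epsilon$, the two bounds determine the whole secrecy capacity region within $O(\epsilon\log\log(1/\epsilon))$ and the sum capacity within $14\epsilon$. Earlier schemes can lose order $\epsilon\log(1/\epsilon)$. If one link is noiseless, the bounds give part of the boundary exactly. For Gaussian channels with at most $d$ antennas per terminal and correlated noise, they determine the region within $9d/2$ bits. For linear channels over finite fields, they coincide. Achievability holds under strong secrecy, and the converses hold under weak secrecy.

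## I. Introduction

Shannon's theory of secrecy [1] rests on a shared key. Wyner [2] showed that channel noise can replace the key, and Maurer [3] and Ahlswede and Csiszár [4] showed that discussion can turn correlated noise into one. In the two-way wiretap channel of Tekin and Yener [5], each user's signal also interferes with Eve's view of the other's. El Gamal, Koyluoglu, Youssef and El Gamal [6] combined binning, channel prefixing, superposition and key exchange into a general inner bound. Their key exchange moves secrecy between the users but does not raise the sum rate. Pierrot and Bloch [7] established strong secrecy and added key generation in which one user speaks.

This paper gives a larger inner bound and a new outer bound, and compares them on three families of channels.

1. For the modulo-2 channel, we find the low-noise capacity region to first order, and an exact part of the boundary when one link is noiseless. The sum capacity strictly exceeds the best sum rate of [6] on every symmetric channel with noisy links. With low, equal noise levels it also exceeds that of the strategy in [7].
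2. For Gaussian channels, we find the capacity region within a constant that depends only on the number of antennas. The region of [6] can be arbitrarily far from capacity.
3. For linear channels over finite fields, we find the capacity region exactly.

We do not determine the capacity region of every channel. That problem contains Shannon's two-way channel, which remains open.

Several related results should be noted. Hayashi and Chen [8] found the non-adaptive capacity region of additive channels with a degraded eavesdropper. Chen and Hayashi [9] gave exponents for key exchange, and an adaptive scheme that guarantees positive rates for conditionally independent outputs. Their recent separation of adaptive from non-adaptive codes [10] concerns one-sided secrecy, whereas we protect both messages jointly. He and Yener [11] proved an outer bound, and a Gaussian gap that depends on the channel gains and assumes proportional powers. Our sum-rate converse uses a dependence balance argument of the kind developed by Gohari and Kramer [12].

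Our scheme builds on known ideas. Its key rate has the interactive form of Gohari and Anantharam [13], with the communication costs of Kaspi [14]. Keys drawn from feedback appear in [15], [16]. Keys drawn from both directions of a channel, with free public discussion, appear in [17]. We use the binning method of [18], and parity checks to locate errors as in [19].

Section II states the results, Section III lists what remains open, and the appendices contain the proofs.

## II. Full-Duplex Channels

The channel $P(y_1,y_2,z|x_1,x_2)$ is memoryless. Its alphabets are finite except in Section II-B. User $i$ has a uniform message $W_i$ of rate $R_i$ and private randomness. Its input at time $t$ is a function of these and of $Y_i^{t-1}$. A code is *non-adaptive* if the inputs ignore past outputs.

**Definition 1.** $\mathcal C_s$ is the closure of the set of rate pairs attained with vanishing error probability and $I(W_1,W_2;Z^n)\to0$. The region $\mathcal C_w\supseteq\mathcal C_s$ requires only $\frac1nI(W_1,W_2;Z^n)\to0$.

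Logarithms are to base 2. We write $H(a)$ for binary entropy, $H^{-1}$ for its inverse on $[0,\frac12]$, and $h$ for differential entropy. Also $a*b=a+b-2ab$, $[a]^+=\max(a,0)$, and $\gamma(x)=\frac12\log(1+x)$.

**Definition 2.** A *test distribution* specifies the inputs and finite-valued variables $Q,U_1,U_2,C_1,C_2,V_1,\dots,V_r$, with $r\ge0$, as follows. The triples $(U_1,C_1,X_1)$ and $(U_2,C_2,X_2)$ are independent given $Q$, and the channel produces the outputs from $(X_1,X_2)$. The *views* of Alice and Bob are
$$A=(Q,U_1,C_1,X_1,Y_1),\qquad B=(Q,U_2,C_2,X_2,Y_2).$$
Put $U=(Q,U_1,U_2)$ and $V_0=(U,C_1,C_2)$. Each round $j\ge1$ has a speaker, and $V_j$ is drawn from a conditional law given the speaker's view and $V_0,\dots,V_{j-1}$. With $V=(V_0,\dots,V_r)$, define
$$T_1=I(U_1,C_1;Y_2|X_2,Q)-I(V;A|B,V_0),$$
$$T_2=I(U_2,C_2;Y_1|X_1,Q)-I(V;B|A,V_0),$$
$$K=I(A;B|U)-I(A;B|V)-I(V;Z|U).$$

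**Theorem 1.** Take a test distribution in which $T_i>0$ for each user $i$ who speaks. Then $\mathcal C_s$ contains every non-negative pair with
$$R_1\le T_1,\qquad R_2\le T_2,\qquad R_1+R_2\le K.$$

*Proof:* See Appendix A.

Here $T_i$ is the rate left to user $i$ after paying for its share of the discussion. The quantity $K$ is the net rate at which the users gain secret common randomness. Everything they send, including the discussion, is encrypted with key from earlier blocks.

**Remark 1.** For $r=0$,
$$K=I(C_1;Y_2|X_2,U_1,Q)+I(C_2;Y_1|X_1,U_2,Q)-I(C_1,C_2;Z|U).\tag{1}$$
This case already contains the region of [6, Theorem 1]. In the notation used there, the key constraints give $R_1+R_2\le\sum_i(R_i^s+R_i^k)$. The decoding and randomization constraints bound this sum by (1), and the decoding constraints also give $R_i\le T_i$.

**Theorem 2.** Let $J$ be obtained from $Z$, and $J'$ from $J$, through arbitrary fixed channels. Let $(R_1,R_2)\in\mathcal C_w$ and $\delta>0$. Then there is a law of $(\tilde U,X_1,X_2)$, with $\tilde U\to(X_1,X_2)\to(Y_1,Y_2,Z)$, such that
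$$R_1\le I(\tilde U;Y_2|X_2)+\delta,\tag{2}$$
$$R_2\le I(X_1;Y_2,J|\tilde U,X_2)+\Gamma+\delta,\tag{3}$$
$$R_1+R_2\le I(X_1;Y_2,J|X_2,J')+I(X_2;J'|X_1)+\Gamma+\delta,\tag{4}$$
where $\Gamma=I(X_2;Y_1|X_1,J)+I(Y_1;Y_2|X_1,X_2,J)$. The same holds with the users exchanged.

*Proof:* See Appendix B.

With $J'$ constant and $Y_1,Y_2$ independent given $(X_1,X_2,J)$, inequality (4) is the sum-rate bound of [11]. The pair (2), (3) limits Bob's secret rate when Alice signals near her capacity.

### A. The Modulo-Two Channel

Let $Y_i=X_1\oplus X_2\oplus N_i$ and $Z=X_1\oplus X_2\oplus N_e$. The noises are independent, with crossover probabilities $\epsilon_1,\epsilon_2,\epsilon_e\in[0,\frac12)$. Each user can remove its own input, so we take $Y_1=X_2\oplus N_1$ and $Y_2=X_1\oplus N_2$. We first record the limits of the earlier schemes.

**Proposition 1.** The largest sum rate in [6, Theorem 1], and the largest sum rate of any non-adaptive code, both equal
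$$R^{\rm na}=1+H(\max\{\epsilon_1,\epsilon_2,\epsilon_e\})-H(\epsilon_1)-H(\epsilon_2).$$
If $\epsilon_1=\epsilon_2=\epsilon_e=\epsilon$, the one-speaker strategy of [7] has sum rate at most $1+H(\epsilon*\epsilon)-2H(\epsilon)\le1$.

*Proof:* See Appendix C. The non-adaptive statement for a degraded Eve is due to [8].

Let $\mathcal O$ be the set of pairs in $[0,1]^2$ satisfying
$$R_1\le1-H\big(\epsilon_2*H^{-1}([R_2-H(\epsilon_e)]^+)\big),$$
$$R_2\le1-H\big(\epsilon_1*H^{-1}([R_1-H(\epsilon_e)]^+)\big).$$
For an independent $M\sim{\rm Bern}(b)$, put $g(b)=H(M\oplus N_2,M\oplus N_e)-H(\epsilon_2)$. Finally, put
$$R^{\rm ub}=1+H(\epsilon_1*\epsilon_e)+H(\epsilon_2*\epsilon_e)-H(\epsilon_1)-H(\epsilon_2)-H(\epsilon_e).$$

**Theorem 3.**

(a) $\mathcal C_w\subseteq\mathcal O$. There are absolute constants $c,\epsilon_0>0$ with the following property. If $\epsilon_1,\epsilon_2,\epsilon_e\le\epsilon\le\epsilon_0$ and $\Delta=c\,\epsilon\log\log(1/\epsilon)$, then every $(R_1,R_2)\in\mathcal O$ satisfies $([R_1-\Delta]^+,[R_2-\Delta]^+)\in\mathcal C_s$.

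(b) Let $\epsilon_1=0$. Within the strip $R_2\le1-H(\epsilon_2)$, both $\mathcal C_s$ and $\mathcal C_w$ equal the convex hull of the rectangles
$$[0,1-H(b*\epsilon_2)]\times[0,g(b)],\qquad 0\le b\le\tfrac12 .$$

(c) If $\epsilon_1,\epsilon_2\le\epsilon\le1/200$, then for every $\epsilon_e$ the sum capacity lies between $R^{\rm ub}-14\epsilon$ and $R^{\rm ub}$.

(d) The sum capacity strictly exceeds $R^{\rm na}$ if $\epsilon_1=\epsilon_2>0$, and also if $0<\max\{\epsilon_1,\epsilon_2\}\le\epsilon_e$.

*Proof:* See Appendix D.

When all three crossover probabilities equal $\epsilon\to0$, the sum rates compare as follows.

| Scheme | Sum rate |
|---|---|
| [6], or the best non-adaptive code | $1-H(\epsilon)$ |
| One-speaker key generation [7] | at most $1$ |
| Theorem 1, and the sum capacity | $1+H(\epsilon)-O(\epsilon)$ |

Parts (c) and (d) have both users reveal their received sequences to each other. Since $Z=Y_1\oplus Y_2\oplus N_1\oplus N_2\oplus N_e$, Eve then sees the shared variables through all three noises. Near a corner of the region, one user cannot afford this. Part (a) therefore uses three rounds, in which that user sends only sparse error flags.

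### B. The Gaussian Channel

Let
$$Y_i=F_{i1}X_1+F_{i2}X_2+N_i,\qquad Z=G_1X_1+G_2X_2+N_e,$$
with arbitrary real matrices and all vectors of dimension at most $d$. The noise $(N_1,N_2,N_e)$ is centered Gaussian with any nonsingular covariance. The inputs obey $\frac1n\sum_tX_i(t)X_i(t)^{\mathsf T}\preceq\Lambda_i$, where $\Lambda_i\succ0$. For $d=1$ this is the usual power constraint.

Write $\bar A=(X_1,Y_1)$ and $\bar B=(X_2,Y_2)$. For independent inputs $X_i\sim\mathcal N(0,\Lambda_i)$, define
$$c_1=I(X_1;Y_2|X_2),\qquad c_2=I(X_2;Y_1|X_1),\qquad \kappa=\inf I(\bar A;\bar B|Z+\tilde N).$$
The infimum is over independent Gaussian vectors $\tilde N$. Thus $\kappa$ is a Gaussian form of intrinsic information [20].

**Theorem 4.** Every pair in $\mathcal C_w$ satisfies $R_i\le c_i$ and $R_1+R_2\le\kappa+d/2$. The region $\mathcal C_s$ contains every non-negative pair with
$$R_i\le[c_i-3d/2]^+,\qquad R_1+R_2\le[\kappa-4d]^+.$$
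In particular, if $(R_1,R_2)\in\mathcal C_w$, then $([R_1-9d/2]^+,[R_2-9d/2]^+)\in\mathcal C_s$.

The scalar model of [6] has independent unit-variance noises, unit cross gains, powers $\rho_i$, and $Z=\sqrt{g_1}X_1+\sqrt{g_2}X_2+N_e$. For this model no discussion is needed to obtain a universal gap.

**Proposition 2.** In the scalar model, some choice in [6, Corollary 2] has rate bounds $T_1,T_2$ and sum bound $K$ such that every pair in $\mathcal C_w$ satisfies $R_i\le T_i+\frac12$ and $R_1+R_2\le K+2$.

*Proofs:* See Appendix E.

**Remark 2.** With correlated noise the discussion is essential. Take $g_1=g_2=1$ and $\rho_1=\rho_2=\rho$. Keep $N_e$ independent, and let the correlation of $N_1$ and $N_2$ tend to one. Then $\kappa\ge I(N_1;N_2)\to\infty$ by (11) below, so Theorem 4 gives sum rate $2\gamma(\rho)-3$. The region of [6] depends only on the three marginal channels, so (18) below limits its sum rate to $\gamma(2\rho)+\frac12$. The difference is unbounded in $\rho$.

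### C. Linear Channels over Finite Fields

Let $X_1,X_2$ be vectors over a finite field. Let $Y_1,Y_2,Z$ be linear functions of $(X_1,X_2,N)$, where $N$ is an independent uniform vector. Identify each variable with the space of linear forms that it determines, so that $\bar A\cap\bar B$ is the common part of the two views.

**Theorem 5.** $\mathcal C_s=\mathcal C_w$ is the set of non-negative pairs with
$$R_1\le I(X_1;Y_2|X_2),\qquad R_2\le I(X_2;Y_1|X_1),\qquad R_1+R_2\le H(\bar A\cap\bar B\,|Z),$$
evaluated for independent uniform inputs.

*Proof:* See Appendix F.

The noiseless modulo-2 case is [11, Theorem 3]. The last expression is also familiar from key agreement with finite linear sources [21].

## III. Conclusion

Encrypted discussion of the channel outputs increases the secrecy sum rate, and it yields exact or approximate capacity for the three families above. The exact regions of the modulo-2 and Gaussian channels remain open in general. Theorem 1 cannot be tight for every channel: for constant $Z$ it reduces to Shannon's inner bound, which Dueck [22] showed to be suboptimal.

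## Appendix A: Proof of Theorem 1

**Preliminaries.** Put $D_1=I(V;A|B,V_0)$ and $D_2=I(V;B|A,V_0)$. The chain rule gives $I(V;A|B,U)=H(C_1|B,U)+D_1$, its counterpart for Bob, and
$$I(A;B|U)-I(A;B|V)=I(V;A,B|U)-I(V;A|B,U)-I(V;B|A,U).$$
Since $V\to(A,B)\to Z$, it follows that
$$K+D_1+D_2=H(V|Z,U)-H(V|A,B)-H(C_1|B,U)-H(C_2|A,U).\tag{5}$$
In particular, if $U$ is constant and $V$ is a function of $(A,B)$, then
$$K=H(V|Z)-H(V|A)-H(V|B).\tag{6}$$

If $I(C_1;B|U)=0$, merge $C_1$ into $U_1$. If then $I(U_1;B|Q)=0$, merge $U_1$ into $Q$. Do the same for Bob. These steps preserve $T_i$ and $D_i$ and do not decrease $K$. So each of $U_1,C_1,U_2,C_2$ is either constant, in which case we omit it, or carries positive information to its receiver.

It suffices to treat pairs with $R_1+R_2<K$ and, for each $i$, either $R_i<T_i$ or $R_i=0$. Fix a small $\delta>0$ and let the block length $m$ grow. *Negligible* means exponentially small in $m$, and distance means total variation. A *hash of rate $R$* is an independent, uniformly random function to $mR$ bits. We ignore rounding.

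**Lemma 1** (Slepian–Wolf coding and leftover hashing; cf. [18]). Let $(S^m,E^m)$ be i.i.d. with $S$ finite-valued, and let $f$ be a hash of rate $R$.

(i) If $R>H(S|E)$, then $S^m$ is decodable from $(f,f(S^m),E^m)$ with negligible error.

(ii) Let $L$ take at most $2^{mR'}$ values, with $(S^m,E^m,L)$ independent of $f$. If $R+R'<H(S|E)$, then $f(S^m)$ is uniform and independent of $(f,E^m,L)$, up to negligible distance.

*Proof:* For each $\eta>0$, Chernoff's bound places $-\log P(S^m|E^m)$ within $m\eta$ of $mH(S|E)$ outside a negligible event. A union bound gives (i). For (ii), pairwise independence of $f$ and Cauchy–Schwarz bound the remaining distance by $2^{-m(H(S|E)-\eta-R-R')/2}$. ∎

**Codebook Generation.** In the *reference experiment*, draw $m$ i.i.d. copies of the test distribution. Compute two hashes of each auxiliary sequence, at the rates below. Bob's codewords are treated like Alice's. In the last row, $S_j$ and $L_j$ are the speaker's and the listener's views, each together with $V_0,\dots,V_{j-1}$.

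| Sequence | Public index | Second hash |
|---|---|---|
| $U_1^m$ | $H(U_1\mid B)+\delta$ | payload, $I(U_1;B\mid Q)-2\delta$ |
| $C_1^m$ | $H(C_1\mid B,U)+\delta$ | payload, $I(C_1;B\mid U)-2\delta$ |
| $V_j^m$ | $[H(V_j\mid S_j)-\delta]^+$ | message $F_j$, $I(V_j;S_j\mid L_j)+2\delta$ |

User $i$ has payload rate at least $T_i+D_i-4\delta$. The rates of its messages $F_j$ add up to $D_i$, plus $2\delta$ for each round in which it speaks. The *key* of the block is a hash of $V^m$ of rate $R_K=K+D_1+D_2-3\delta$.

**Encoding and Decoding.** An *ideal block* runs as follows. The hash functions, $Q^m$, and uniformly chosen public indices are known to everyone. Each user receives a uniform payload. It draws $U_i^m$ and then $C_i^m$ from their reference conditional laws, given its earlier variables, the public index and the payload. It then draws and transmits $X_i^m$. In round $j$, the speaker draws $V_j^m$ from its reference law given $S_j^m$ and the public index, and computes $F_j$. For now, a genie gives both users the true earlier auxiliary sequences.

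In the reference experiment, Lemma 1(ii) makes each public index and payload nearly uniform and independent of everything drawn before its sequence. Replacing one conditional law at a time shows that an ideal block is at negligible distance from the reference experiment. By Lemma 1(i), the codewords and payloads can be decoded immediately after the block. The listener can decode $V_j^m$ once it has $F_j$.

**Equivocation in One Block.** Let $E$ consist of $Z^m$, $U^m$, the hash functions and all public indices. The indices of the $U_i^m$ are functions of $U^m$. Since $\sum_jH(V_j|S_j)=H(V|A,B)$, the other indices have total rate at most
$$H(C_1|B,U)+H(C_2|A,U)+H(V|A,B)+2\delta.$$
By (5) and Lemma 1(ii), the key is uniform and independent of $E$, up to negligible distance.

**Chaining.** Run $N$ blocks, with fresh public randomness in each. In block $b$, the data of user $i$ consist of $mR_i$ new message bits and, for each round $j$ in which it speaks, the message $F_j$ of block $b-j$ (zeros if $b\le j$). The user adds its own segment of the key of block $b-r-1$ to these data. It fills the rest of the payload with private uniform bits.

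For small $\delta$, the data fit in the payloads and their total length is at most $mR_K$. The discussion of block $b-r-1$ ends in block $b-1$, so its key is available in time.

The first $r+1$ blocks use seed keys, obtained as follows. Run a block with private random payloads. Send each of its messages $F_j$ in a separate auxiliary block, padded with public random bits. The auxiliary blocks tell Eve nothing about the first block beyond the $F_j$. Including these in $L$ in Lemma 1(ii) leaves a key of rate $K-O(\delta)>0$. A number of repetitions independent of $m$ and $N$ supplies the seeds.

**Probability of Error and Equivocation.** In the system with the genie, let $\Omega_b$ be all variables of block $b$, and let $E_b$ be its part $E$. We claim that, up to negligible distance,
$$(W_1,W_2),\quad E_1,\dots,E_{b-r-1},\quad \Omega_{b-r},\dots,\Omega_b\tag{7}$$
are independent, and each listed $\Omega$ is an ideal block. Here the seeds act as the keys of blocks with index at most zero, and Eve's view of the seed phase is counted among the $E$'s. The claim then holds for $b=0$.

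Assume it for $b$. The key of block $b-r$ is nearly uniform and independent of $E_{b-r}$, and hence also of the other entries of (7). The data of block $b+1$ depend only on the messages and $\Omega_{b-r+1},\dots,\Omega_b$. The new payloads are therefore nearly uniform and independent of
$$W_1,W_2,\quad E_1,\dots,E_{b-r},\quad \Omega_{b-r+1},\dots,\Omega_b.$$
This proves the claim for $b+1$.

The real system agrees with the genie system until the first decoding error. For fixed $N$, the error probability is therefore negligible. So is the distance $\theta$ between the joint law of the messages and Eve's view and the product of its marginals. By Fano's inequality applied to a coupling, the leakage is at most $\theta Nm(R_1+R_2)+H(\theta)\to0$. Fix a realization of the public randomness for which both error and leakage vanish. Letting $N\to\infty$ removes the cost of the seeds. ∎

The proof needs only the auxiliary variables to be finite-valued. It also covers Section II-B for Gaussian inputs of covariance strictly below $\Lambda_i$. A user whose block would violate the constraint sends zeros instead, and this event is negligible.

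## Appendix B: Proof of Theorem 2

Let $A_t$ consist of $W_1$, Alice's randomness and $Y_1^t$, and define $B_t$ likewise. Put $\Phi_t=I(A_t;B_t|J^t)$, so that $\Phi_0=0$. Each user can decode both messages, and $J^n$ is degraded from $Z^n$. Fano's inequality and secrecy therefore give
$$n(R_1+R_2)\le H(W_1,W_2|J^n)+o(n)\le\Phi_n+o(n).\tag{8}$$
Suppress the index $t$ on channel symbols and condition throughout on $J^{t-1}$. The chain rule gives
$$\Phi_t-\Phi_{t-1}=I(A_{t-1};Y_2,J|B_{t-1})-I(A_{t-1};J)+\Gamma_t,\tag{9}$$
where
$$\Gamma_t=I(B_{t-1};Y_1|A_{t-1},J)+I(Y_1;Y_2|A_{t-1},B_{t-1},J).$$

Let $\tau$ be uniform on $\{1,\dots,n\}$. Set $X_i=X_i(\tau)$ and $\tilde U=(\tau,W_1,B_{\tau-1},J^{\tau-1})$. The outputs depend on the past only through the current inputs. Hence the average of $\Gamma_t$ is at most $\Gamma$. In the Gaussian case we also have $\mathbb E X_iX_i^{\mathsf T}\preceq\Lambda_i$.

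Inequality (2) follows from
$$nR_1\le\sum_tI(W_1;Y_2(t)|B_{t-1})+o(n)\le nI(\tilde U;Y_2|X_2)+o(n).$$

For (3), drop the negative term in (9) and split the first term at $W_1$. Its sum over $t$ equals
$$I(W_1;Y_2^n,J^n|B_0)+nI(X_1;Y_2,J|\tilde U,X_2).$$
The first summand is at most $nR_1$, which cancels against the left side of (8).

For (4), the first two terms of (9) total at most $I(X_1;Y_2,J|X_2)-I(X_1;J)$. Moreover,
$$I(X_1;J)\ge I(X_1;J')\ge I(X_1;J'|X_2)-I(X_2;J'|X_1).$$
Since $J'$ is degraded from $J$, those two terms total at most
$$I(X_1;Y_2,J|X_2,J')+I(X_2;J'|X_1).\tag{10}$$
Memorylessness shows that removing the conditioning on $(\tau,J^{\tau-1})$ does not decrease either term of (10). This proves (4). ∎

We will use one identity twice. For independent inputs, the chain rule behind (9) gives
$$I(\bar A;\bar B|J)=I(X_1;Y_2,J|X_2)-I(X_1;J)+\Gamma.\tag{11}$$
So for such inputs the right side of (4), without $\delta$, equals
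$$I(\bar A;\bar B|J)+I(X_1;J)-I(X_1;J'|X_2)+I(X_2;J'|X_1).\tag{12}$$

## Appendix C: Proof of Proposition 1

Let $(C_1,X_1)$ and $(C_2,X_2)$ be independent, with $X_i\in\{0,1\}^\ell$, and write $C=(C_1,C_2)$. Let $\eta=\max\{\epsilon_1,\epsilon_2,\epsilon_e\}$, and let $J$ be $X_1\oplus X_2$ plus i.i.d. ${\rm Bern}(\eta)$ noise. Degradedness gives $I(C;Z)\ge I(C;J)$ and
$$I(C_1;Y_2|X_2)-I(C_1;J|X_2)\le I(X_1;Y_2|X_2)-I(X_1;J|X_2)\le\ell\,(H(\eta)-H(\epsilon_2)).$$
The same holds for the other link.

By independence, $I(X_1;X_2|J)=I(X_1;J|X_2)+I(X_2;J|X_1)-I(X_1,X_2;J)$. Subtracting the same identity conditioned on $C$ gives
$$I(C_1;J|X_2)+I(C_2;J|X_1)-I(C;J)+I(X_1;X_2|J,C)=I(X_1;X_2|J)\le\ell\,(1-H(\eta)).\tag{13}$$
Together these inequalities yield
$$I(C_1;Y_2|X_2)+I(C_2;Y_1|X_1)-I(C;Z)\le\ell R^{\rm na}.\tag{14}$$

Applied given $U$, this bounds (1). With $C_i=W_i$ and Fano's inequality, it bounds every non-adaptive code. Uniform inputs with $C_i=X_i$ attain $R^{\rm na}$ if $\eta=\epsilon_e$. Otherwise it is attained by using the better link while its receiver jams.

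The strategy of [7], with Alice speaking, adds to the left side of (14) a key rate
$$I(V;\bar B|U',C)-I(V;Z|U',C),$$
where $(U',V)$ is generated from $(\bar A,C)$. For equal noise levels, take $J=Y_2\oplus X_2$. Then $(\bar A,C,J)$ has the same law as $(\bar A,C,Z)$, so the key rate equals $I(V;X_2|J,U',C)$. This is at most
$$I(X_1,Y_1;X_2|J,C)\le I(X_1;X_2|J,C)+\ell\,(H(\epsilon*\epsilon)-H(\epsilon)).$$
Now (13) gives the stated bound. The case in which Bob speaks is symmetric. ∎

## Appendix D: Proof of Theorem 3

We use two elementary estimates. First, concavity gives
$$H(a*t)-H(a)\le t(1-2a)\log\tfrac{1-a}{a}\le3.83\,t\qquad(0.05\le a\le\tfrac12).\tag{15}$$
Second, for $s,t\le\epsilon$ and any $a$,
$$H(s*a)+H(t*a)-H(a)-H(s*t*a)\le6\epsilon.\tag{16}$$
To see this, expand $H(p)=1-\sum_{k\ge1}a_k(1-2p)^{2k}$, where $a_k=1/(2k(2k-1)\ln2)$. The left side of (16) becomes
$$\sum_ka_k(1-2a)^{2k}\big(1-(1-2s)^{2k}\big)\big(1-(1-2t)^{2k}\big)\le\frac1{2\ln2}\sum_k\min(k^{-2},16\epsilon^2)\le\frac{4\epsilon}{\ln2}.$$

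**Converses.** Apply Theorem 2 with $J=Z$. Then $\Gamma\le H(\epsilon_1*\epsilon_e)-H(\epsilon_1)$. With $J'$ constant, (4) gives $R_1+R_2\le R^{\rm ub}$.

Let $b\le\frac12$ be the smaller posterior probability of $X_1$ given $(\tilde U,X_2)$. Up to $\delta$, inequalities (2) and (3) give
$$R_1\le1-\mathbb E H(b*\epsilon_2),\qquad R_2\le\mathbb E g(b)-H(\epsilon_e)+H(\epsilon_1*\epsilon_e)-H(\epsilon_1).$$
For $\epsilon_1=0$ this is the converse in (b).

In general $g(b)\le H(b)+H(\epsilon_e)$, so $R_2\le\mathbb E H(b)+H(\epsilon_e)$. Mrs. Gerber's lemma [23] states that $x\mapsto H(\epsilon_2*H^{-1}(x))$ is convex, and this function is increasing. The first inequality defining $\mathcal O$ follows, and the second follows by symmetry.

In the constructions below, $U_1,U_2$ are constant. The inputs are independent and uniform unless stated otherwise.

**Achievability in (b).** Take $C_1=X_1\oplus M$ with $M\sim{\rm Bern}(b)$, take $C_2=X_2$, and let Bob send $V_1=Y_2$. Given $Z$, the input $X_2$ is uniform. Given both, the pair $(C_1,Y_2)$ is equivalent to $(M\oplus N_e,N_2\oplus N_e)$. Hence, for any $\epsilon_1$,
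$$H(C_1,Y_2,X_2|Z)=1+H(\epsilon_2)+g(b).\tag{17}$$
For $\epsilon_1=0$ we get $T_1=1-H(b*\epsilon_2)$ and $T_2=1-H(\epsilon_2)$, and (6) gives $K=T_1+g(b)$. Letting $Q$ select $b$ gives the convex hull within the strip.

**Achievability in (a).** By symmetry, take a point of $\mathcal O$ with $R_2\le R_1$, and set $b=H^{-1}([R_2-H(\epsilon_e)]^+)$. Then
$$R_1\le1-H(b*\epsilon_2),\qquad R_2\le H(b)+H(\epsilon_e).$$
So $R_1+R_2\le1+H(\epsilon_e)$, and $H(b)\le R_2\le0.6$ for small $\epsilon$.

Let $\lambda=\log(1/\epsilon)$ and $\ell=\lceil1/(\epsilon\lambda)\rceil$. Apply Theorem 1 to $\ell$ channel uses regarded as one. Let $C_1$ be $X_1$ plus i.i.d. ${\rm Bern}(b)$ noise, and let $C_2$ be $X_2$ plus i.i.d. ${\rm Bern}(\beta)$ noise, with $\beta=0.05$. There are three rounds.

1. Bob sends $Y_2$ and the parity of $X_2$.
2. Alice computes and sends the parity $f$ of $N_1$.
3. Bob sends $X_2$ if $f=0$, and nothing otherwise.

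We have $P(f=1)\le\ell\epsilon\le2/\lambda$. The vector $N_1\mathbf 1_{\{f=0\}}$ has expected weight at most $\mathbb E|N_1|(|N_1|-1)\le\ell^2\epsilon^2$, so its entropy is at most $\ell H(\ell\epsilon^2)$. Therefore
$$H(V|B)=\ell H(b*\epsilon_2)+H(f),$$
$$H(V|A)\le\ell H(\beta*\epsilon_1)+\ell H(\epsilon_2)+H(f)+\ell H(\ell\epsilon^2).$$
Since $X_2=Z\oplus Y_2\oplus N_2\oplus N_e$, we also have $H(X_2|V,Z)\le P(f=1)\cdot2\ell H(\epsilon)$. With (17), this gives
$$H(V|Z)\ge\ell\,[1+H(\beta)+H(\epsilon_2)+g(b)-2\ell\epsilon H(\epsilon)].$$

Now $H(f)/\ell\le\epsilon\lambda H(2/\lambda)=O(\epsilon\log\lambda)$. The terms $H(\ell\epsilon^2)$, $\ell\epsilon H(\epsilon)$ and $H(\beta*\epsilon_1)-H(\beta)$ are all $O(\epsilon)$. By (16) with $a=0$,
$$g(b)\ge H(b)+H(\epsilon_e)-H(N_2|N_2\oplus N_e)\ge H(b)+H(\epsilon_e)-6\epsilon.$$
Substituting in (6) yields
$$K/\ell\ge R_1+R_2-O(\epsilon\log\lambda).$$

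The discussion costs are $D_1=H(f)$ and $D_2\le\ell H(\epsilon_2)+H(f)+\ell H(\ell\epsilon^2)$. For small $\epsilon$, it follows that
$$T_1/\ell=1-H(b*\epsilon_2)-O(\epsilon\log\lambda)>0,\qquad T_2/\ell\ge1-H(\beta)-o(1)>0.6 .$$
Theorem 1 now gives (a).

**Achievability in (c).** Suppose first that $\epsilon_e\ge0.05$. Then $r=0$ and $C_i=X_i$ give sum rate $1+H(\epsilon_e)-H(\epsilon_1)-H(\epsilon_2)$. By (15), this is at least $R^{\rm ub}-7.66\epsilon$.

Otherwise, let $C_i=X_i\oplus M_i$ with $M_i\sim{\rm Bern}(0.05)$. Alice sends $Y_1$, and Bob sends $Y_2$. Then $I(A;B|V)=0$ and $I(A;B)=2-H(\epsilon_1)-H(\epsilon_2)$. By (15),
$$H(Z|V)=H(N_1\oplus N_2\oplus N_e\,|\,M_2\oplus N_1,\,M_1\oplus N_2)\ge H(\epsilon_1*\epsilon_2*\epsilon_e)-7.66\epsilon.$$
Hence $K\ge K^*-7.66\epsilon$, where
$$K^*=1+H(\epsilon_1*\epsilon_2*\epsilon_e)-H(\epsilon_1)-H(\epsilon_2).$$
By (16), $K^*\ge R^{\rm ub}-6\epsilon$. Finally,
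$$T_i\ge1-H(0.05)-3.83\epsilon-H(\epsilon)>0.648,$$
so $T_1+T_2>1+H(0.05)\ge R^{\rm ub}$. This proves (c).

**Achievability in (d).** Constant $C_i$ with $V=(Y_1,Y_2)$ gives $K=K^*$ and $T_i=-H(\epsilon_i)$. Under either hypothesis, $K^*>R^{\rm na}$. We mix this choice, with small weight and through $Q$, into a choice that has spare rate.

If $\epsilon_e\ge\max\{\epsilon_1,\epsilon_2\}$, take $r=0$ and $C_i=X_i$. This has $K=R^{\rm na}$, $T_i>0$ and $T_1+T_2>R^{\rm na}$.

If $\epsilon_e<\epsilon_1=\epsilon_2$, work on $\ell$ channel uses. Let both $C_i=X_i$ be uniform on the same capacity-achieving linear code for the binary symmetric channel. Then $T_i/\ell\to R^{\rm na}$. The leakage is at most $H(X_1\oplus X_2)$, which is the dimension of the code. So $K/\ell\ge R^{\rm na}-o(1)$.

In both cases, a fixed small mixing weight keeps $T_i>0$ and makes $\min(T_1+T_2,K)$ exceed $R^{\rm na}$ per channel use. ∎

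## Appendix E: Proofs of Theorem 4 and Proposition 2

**Converse.** Consider a term $I(X_1;O|X_2,O')$, where $O,O'$ are linear in the inputs plus jointly nonsingular Gaussian noise. Remove the contribution of $X_2$, and call the results $\bar O,\bar O'$. For any matrix $L$, the term is at most $h(\bar O-L\bar O')$ minus a constant determined by the noise.

Choose $L$ to be the linear estimator that is optimal for $X_1\sim\mathcal N(0,\Lambda_1)$. The Gaussian maximum-entropy bound then shows that the term is maximized by the independent Gaussian inputs defining $c_i$. The same holds with the users exchanged, and $I(Y_1;Y_2|X_1,X_2,J)$ does not depend on the inputs.

Thus $R_i\le c_i$, and (4) is at most (12) evaluated at those inputs. Take $J=Z+\tilde N$. Take $J'=J+\tilde N'$, where $\tilde N'$ has covariance $G_2\Lambda_2G_2^{\mathsf T}+\eta I$. Then $I(X_2;J'|X_1)\le d/2$, and $I(X_1;J'|X_2)\to I(X_1;J)$ as $\eta\to0$. Hence $R_1+R_2\le\kappa+d/2$.

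**Achievability.** Suppose that $S,S'\in\mathbb R^k$ are conditionally i.i.d. given $T$, and that all three are jointly Gaussian with ${\rm Cov}(S|T)$ nonsingular. Then $h(S'|S)\le h(S'-S)=h(S'|T)+k/2$. So $I(T;S'|S)\le k/2$.

The claim is trivial if $c_1,c_2\le3d/2$. By symmetry, assume $c_1>3d/2$. Let $C_1=F_{21}X_1+N_2'$ and $C_2=F_{12}X_2+N_1'$, where each $N_i'$ is an independent copy of $N_i$. Alice sends $V_1$, a fresh sample from the conditional law of $\bar B$ given $\bar A$. Take $U$ constant. The preceding inequality gives
$$T_1\ge c_1-3d/2,\qquad T_2\ge[c_2-d/2]^+,$$
$$I(V;\bar A|\bar B)\le3d/2,\qquad I(V;\bar B|\bar A)\le d/2,$$
$$I(\bar A;\bar B|V)\le I(\bar A;\bar B|V_1)\le d.$$

Let $J=Z+\tilde N$ with ${\rm Cov}(\tilde N)={\rm Cov}(Z|V)$. Then $h(J|V)\le h(\tilde N)+d/2=h(Z|V)+d/2$. It follows that
$$I(\bar A,\bar B;J)\le I(V;J)+d/2,\qquad I(V;Z)\le I(V;J)+d/2.$$
Since $V\to(\bar A,\bar B)\to J$, we also have
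$$I(\bar A;J)\ge I(V;J)-d/2,\qquad I(\bar B;J)\ge I(V;J)-3d/2.$$
Consequently,
$$\kappa\le I(\bar A;\bar B)-I(\bar A;J)-I(\bar B;J)+I(\bar A,\bar B;J)\le I(\bar A;\bar B)-I(V;Z)+3d\le K+4d.$$

To apply Theorem 1, reduce the input covariances slightly and quantize $C_1,C_2,V_1$. The quantities $T_1,T_2,K$ are sums and differences of finite mutual informations. In each of these, the auxiliary variables occur on one side only and are not conditioned on. They therefore converge as the quantization is refined and the covariances return to $\Lambda_i$. ∎

**Proof of Proposition 2.** Assume $g_1\rho_1\ge g_2\rho_2$. Use prefix noise powers $n_i=\min(\rho_i,1)$, and put $s=1+g_1n_1+g_2n_2$. Then
$$T_i=\gamma(\rho_i)-\gamma(n_i)\ge\gamma(\rho_i)-\tfrac12,\qquad K\ge\gamma(\rho_1)+\gamma(\rho_2)-1-\tfrac12\log\frac{1+2g_1\rho_1}{s}.$$

Apply (4) with the users exchanged, $J'$ constant, and Eve's noise variance raised to $1/\alpha$, where $0<\alpha\le1$. This recovers the bound of [11]:
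$$R_1+R_2\le\gamma\Big(\frac{\rho_1}{1+\alpha g_1\rho_1}\Big)+\gamma((1+\alpha g_2)\rho_2).\tag{18}$$
Since $\rho_i/(1+\rho_i)\le n_i$, the right side exceeds $K$ by at most
$$1+\tfrac12\log\Big[(1+\alpha g_1n_1)(1+\alpha g_2n_2)\,\frac{1+2g_1\rho_1}{s(1+\alpha g_1\rho_1)}\Big].$$
If $s\ge2$, take $\alpha=2/s$. The first two factors have product at most $4$, and the last is at most $1$. If $s<2$, take $\alpha=1$. The bracket is then at most $(1+s)^2/(2s)\le9/4$. ∎

## Appendix F: Proof of Theorem 5

For uniform inputs, and in units of the logarithm of the field size, entropy is dimension and mutual information is the dimension of an intersection.

Take $U$ constant, $C_1=X_1\cap\bar B$, $C_2=X_2\cap\bar A$ and $V_1=\bar A\cap\bar B$. Both users know $V_1$, so the discussion costs nothing. Hence $T_1=I(X_1;Y_2|X_2)$ and $T_2=I(X_2;Y_1|X_1)$, and (6) gives $K=H(\bar A\cap\bar B|Z)$. Assign the round to a user with $T_i>0$. If there is none, the region is trivial.

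For the converse, write a term $I(X_1;O|X_2,O')$ with linear $O,O'$ as
$$H(O|X_2,O')-H(O|X_1,X_2,O').$$
The second entropy does not depend on the input law. The first is at most the number of dimensions that $O$ adds to $(X_2,O')$, with equality for uniform inputs. Uniform inputs therefore maximize the individual bounds and every term of (4).

Choose $J=\bar A\cap\bar B\cap Z$ and $J'=J\cap X_1$. Then $I(X_1;J)=I(X_1;J'|X_2)=\dim J'$ and $I(X_2;J'|X_1)=0$. So (12) equals
$$I(\bar A;\bar B|J)=\dim(\bar A\cap\bar B)-\dim J=H(\bar A\cap\bar B|Z).\qquad∎$$
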